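\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}

\begin{document}
\title{Uniform asymptotics of the excedance set statistic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a word $w\in\{a,b\}^{n-1}$, let $[w]$ count the permutations in $S_n$ whose excedances occur exactly at the letters $b$. Asymptotics for $[b^ra^s]$ were found by de Andrade, Lundberg and Nagle for $r/s$ near $1$, and by Khera, Lundberg and Melczer for $r/s$ in a compact subset of $(0,\infty)$. We give a single formula that determines $[w]$ for \emph{every} word, up to a factor $e^{O(1/d)}$, where $d$ is the side of the Durfee square of the associated Ferrers diagram. The implied constant is absolute, and the order $1/d$ is best possible.

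For $[b^ra^s]$ we also obtain a complete expansion in powers of $1/n$, uniform over all $r+s=n-1$. As an application, the formula of de Andrade, Lundberg and Nagle is asymptotically correct precisely when $r=o(s^2)$.
\end{abstract}

\maketitle

\section{Introduction}

We count, asymptotically, the permutations with a prescribed excedance set. Theorem~\ref{thm:two} treats all initial intervals, and Theorem~\ref{thm:all} treats all sets.

\subsection{Preliminaries}
The \emph{excedance word} of $\pi\in S_n$ is $w_1\cdots w_{n-1}$, where $w_j=b$ if $\pi(j)>j$ and $w_j=a$ otherwise. Following \cite{ES}, we write $[w]$ for the number of permutations with excedance word $w$. Implied constants are absolute unless a subscript says otherwise.

For real $r,s>0$, let $(x,y)$ be the positive solution of
\begin{equation}\label{eq:xy}
e^{-x}+e^{-y}=1,\qquad re^x/x=se^y/y .
\end{equation}
It exists and is unique by \cite[Fact 1]{ALN}. In response to a question of Clark and Ehrenborg \cite{CE}, de Andrade, Lundberg and Nagle \cite{ALN} proved that $[b^{r-1}a^s]=(1+O(s^{-1/2}))E(r,s)$ in a certain sector around $r=s$, where
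\begin{equation}\label{eq:E}
E(r,s)=\frac{r!\,s!\,e^{-y}x^{-r}y^{-s}}{\sqrt{2\pi s\,xe^{-x}(xe^{-x}+ye^{-y}-xy)}} .
\end{equation}
Khera, Lundberg and Melczer \cite[Theorem 4.1]{KLM} extended this to $r/s$ in any fixed compact subset of $(0,\infty)$, with an error of order $1/s$. Both results concern words with two runs of comparable length, which suggests the following.

\begin{quest}\label{Q}
How large is $[w]$ when neither the number of runs of $w$ nor their lengths are restricted?
\end{quest}

\subsection{Historical remark}
The numbers $[w]$ also count permutation tableaux of a given shape \cite{SW}, and acyclic orientations of a Ferrers graph with a given unique sink \cite{EW}. Moreover, $[w]/n!$ is the stationary probability of the configuration $w$ in the open symmetric exclusion process with entry on the left, exit on the right and unit rates \cite{CW}.

For that process, Derrida, Lebowitz and Speer \cite{DLS} found the exponential rate of the probability of a macroscopic density profile. The maximization in Fact~\ref{fact:max} below is their variational problem for a profile with values $0$ and $1$. The functional $\Phi$ of Section~\ref{sec:all} is of the kind that Enaud and Derrida \cite{ED} obtained from sums over paths. Derrida and Retaux \cite{DR} computed the first finite-size correction to the large deviation functional. These works concern a fixed macroscopic profile, whereas Question~\ref{Q} asks for estimates uniform over individual words.

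\subsection{Main results}
We start with two runs. With $(x,y)$ as in \eqref{eq:xy}, set
\[
D=D(r,s)=r+s-rye^x .
\]

\begin{thm}\label{thm:two}
There are bounded functions $c_1,c_2,\dots$ on $(0,\infty)$ such that, for every $K\ge1$ and all integers $r,s\ge1$,
\[
[b^{r-1}a^{s-1}]=\frac{r!\,s!\,x^{-r}y^{-s}}{\sqrt{2\pi rsD}}
\left(1+\sum_{k=1}^{K-1}\frac{c_k(s/r)}{(r+s)^k}+O_K\big((r+s)^{-K}\big)\right).
\]
\end{thm}

The statement for a general word $w$ needs three definitions. First, write
\[
bwa=b^{\ell_1}a^{\ell_2}\cdots b^{\ell_{2m-1}}a^{\ell_{2m}},\qquad \ell_i\ge1,
\]
and let $d=d(w)\ge1$ be the largest integer such that $b^da^d$ is a subsequence of $bwa$. If $bwa$ is read as the boundary of a Ferrers diagram, then $d$ is the side of its Durfee square.

Second, for $0=p_0<p_1<\dots<p_{2m}=1$, put
\[
X_i=\log\frac{1-p_{i-1}}{1-p_i}\quad(i\text{ odd}),\qquad
X_i=\log\frac{p_i}{p_{i-1}}\quad(i\text{ even}).
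\]

\begin{fact}\label{fact:max}
The product $\prod_iX_i^{\ell_i}$ has exactly one critical point $(p_1,\dots,p_{2m-1})$, and it attains its maximum there.
\end{fact}

This is proved in the Appendix. From now on $p_i$ and $X_i$ take their values at the critical point. The critical equations state that, for $1\le i<2m$,
\begin{equation}\label{eq:crit}
\begin{aligned}
h_i&:=\ell_ip_i/X_i=\ell_{i+1}(1-p_i)/X_{i+1}&&(i\text{ odd}),\\
h_i&:=\ell_i(1-p_i)/X_i=\ell_{i+1}p_i/X_{i+1}&&(i\text{ even}).
\end{aligned}
\end{equation}
Third, let $\Delta=Z_{2m}$, where $Z_0=0$, $Z_1=\ell_1$ and
\begin{equation}\label{eq:Z}
\frac{Z_{i+1}-Z_i}{\ell_{i+1}}=\frac{Z_i-Z_{i-1}}{\ell_i}+(-1)^i\frac{Z_i}{h_i}\qquad(1\le i<2m).
\end{equation}
Our main result answers Question~\ref{Q}.

\begin{thm}\label{thm:all}
For every word $w$ we have $\Delta\asymp d$ and
\[
[w]=e^{O(1/d)}\,\sqrt{\frac{2\pi}{\Delta}}\;\prod_{i=1}^{2m}\left(\frac{\ell_i}{eX_i}\right)^{\ell_i},
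\]
with absolute implied constants.
\end{thm}

The formula is thus correct to within a constant factor for all words, and asymptotically exact whenever $d\to\infty$, however slowly. For instance, $[baabba]=81$, while the main term is about $80.4$.

\begin{remark}
Both error terms are sharp. For $w=b^{r-1}a^{s-1}$ we have $(X_1,X_2)=(x,y)$, $\Delta=D$ and $d=\min(r,s)$. Fix $r=d$ and let $s\to\infty$. By Theorem~\ref{thm:two}, the factor $e^{O(1/d)}$ in Theorem~\ref{thm:all} tends to
\[
\frac{d!}{\sqrt{2\pi d}\,(d/e)^d}>1+\frac1{13d}.
\]
So the order $1/d$ cannot be improved, and $n\to\infty$ alone does not make that formula asymptotically exact. If $r=1$, the left side of Theorem~\ref{thm:two} is $1$, while its leading factor is $1+1/(12s)+O(s^{-2})$.
\end{remark}

We know of no usable generating function covering all words at once, and so we do not use the multivariate methods of \cite{ALN,KLM}. We work instead with the operators
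\[
\sA=(1+z)\frac{\mathrm d}{\mathrm dz},\qquad \sB=z(1+z)\frac{\mathrm d}{\mathrm dz}.
\]
Given $w\in\{a,b\}^{n-1}$, let $P_1(z)=z$, and let $P_{j+1}$ be $\sA P_j$ or $\sB P_j$ according as $w_j=a$ or $w_j=b$. The \emph{dual word} $\tilde w$ is obtained by reversing $w$ and interchanging the two letters. A tilde marks the objects attached to $\tilde w$. A \emph{path} is a sequence of positive integers $k_1,\dots,k_n$ with $k_1=k_n=1$ in which $k_{j+1}-k_j$ lies in $\{0,1\}$ if $w_j=b$ and in $\{-1,0\}$ if $w_j=a$.

\begin{lemma}\label{lem:poly}
The following hold for every word $w$.
\begin{enumerate}
\item $[w]=P_n'(0)=\sum k_1k_2\cdots k_n$, where the sum is over all paths. In particular $[w]=[\tilde w]$.
\item For $1\le c\le n$, the number $[w]$ is the constant term of $zP_c'(z)\tilde P_{n+1-c}(1/z)$.
\item Each $P_j$ is nonconstant, has nonnegative coefficients, and has all its zeros in $[-1,0]$.
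\end{enumerate}
\end{lemma}

\subsection{Applications}
The first application finds the exact range of validity of \eqref{eq:E}.

\begin{cor}\label{cor:range}
Uniformly as $r+s\to\infty$ with $r,s\ge1$,
\[
[b^{r-1}a^s]/E(r,s)=e^{-r/(2s^2)}+o(1).
\]
Hence $[b^{r-1}a^s]\sim E(r,s)$ if and only if $r=o(s^2)$.
\end{cor}

The second is a relation with no implicitly defined quantities. Define $w^{(k)}$ by letting $bw^{(k)}a$ be the word $bwa$ with every letter repeated $k$ times.

\begin{cor}\label{cor:dilate}
For every $w\in\{a,b\}^{n-1}$,
\[
\frac{[w]\,[w^{(3)}]}{[w^{(2)}]^2}=\frac2{\sqrt3}\left(\frac{27}{16}\right)^{n+1}e^{O(1/d(w))}.
\]
\end{cor}

\subsection{Proofs of Corollaries~\ref{cor:range} and~\ref{cor:dilate}}
We use some elementary properties of \eqref{eq:xy}, also proved in the Appendix.

\begin{fact}\label{fact:D}
We have $D(r,s)=D(s,r)$. For fixed $r$ we have $\mathrm d\log s/\mathrm d\log y=D/r$. If $r\le s$, then
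\[
y\ge\log2,\qquad s\log2\le ry\le s,\qquad 1-\log2\le1-\frac y{e^y-1}\le\frac Dr\le1 .
\]
\end{fact}

It follows that $D/\min(r,s)$ is a continuous function of $s/r$, bounded away from $0$, which tends to $1$ as $s/r$ tends to $0$ or $\infty$.

Let $M(r,s)$ be the leading factor in Theorem~\ref{thm:two}. With $\lambda=re^x/x=se^y/y$ we have $D=\lambda(xe^{-x}+ye^{-y}-xy)$, and so $E(r,s)=(s/y)M(r,s)$. Regard $\Psi=-r\log x-s\log y$ as a function of $s$. Since \eqref{eq:xy} describes the critical point of $\Psi$ on the curve $e^{-x}+e^{-y}=1$, we have $\Psi'=-\log y$. Fact~\ref{fact:D} then gives $\Psi''=-r/(sD)$. By Theorem~\ref{thm:two} and Taylor's theorem, there is $s'\in(s,s+1)$ with
\[
\frac{[b^{r-1}a^s]}{E(r,s)}=(1+o(1))\sqrt{\frac{(s+1)D(r,s)}{sD(r,s+1)}}\;\exp\left(-\frac{r}{2s'D(r,s')}\right).
\]
We may pass to subsequences. If $s$ is bounded, this expression and $e^{-r/(2s^2)}$ both tend to $0$. If $s\to\infty$, the square root tends to $1$. In that case the exponent and $r/s^2$ are both $o(1)$ when $r/s$ is bounded, and the exponent is asymptotic to $-r/(2s^2)$ when $r/s\to\infty$. This proves Corollary~\ref{cor:range}.

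Replacing $w$ by $w^{(k)}$ leaves $p_i$ and $X_i$ unchanged and multiplies $\ell_i$, $h_i$, $\Delta$ and $d$ by $k$. If $\Pi$ is the product in Theorem~\ref{thm:all} for $w$, we get
\[
[w^{(k)}]=e^{O(1/d)}\sqrt{2\pi/(k\Delta)}\;k^{k(n+1)}\Pi^k .
\]
Taking $k=1,2,3$ gives Corollary~\ref{cor:dilate}.

\section{Proof of Lemma~\ref{lem:poly}}

We use the relations of Ehrenborg and Steingr\'{\i}msson \cite[Section 2]{ES}: for all words $u,v$,
\[
[u\,ba\,v]=[u\,ab\,v]+[uav]+[ubv],\qquad [au]=[u]=[ub],
\]
and the empty word has value $1$. They determine $[w]$, because the first reduces every word to words of the form $a^ib^j$.

The function $w\mapsto P_n'(0)$ obeys the same relations. The first follows from
\[
\sA\sB-\sB\sA=(1+z)^2\frac{\mathrm d}{\mathrm dz}=\sA+\sB .
\]
The others hold because $\sA z-z$ is constant and $(\sB P)'(0)=P'(0)$. Hence $[w]=P_n'(0)$.

Since $\sA z^k=k(z^{k-1}+z^k)$ and $\sB z^k=k(z^k+z^{k+1})$, the coefficient of $z^k$ in $P_j$, for $k\ge1$, is the sum of $k_1\cdots k_{j-1}$ over positive sequences from $k_1=1$ to $k_j=k$ with the permitted steps. Reversal turns paths for $w$ into paths for $\tilde w$. This proves (1), and cutting each path at position $c$ proves (2). Statement (3) follows by induction from Rolle's theorem.

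\section{Proof of Theorem~\ref{thm:all}}\label{sec:all}

We extend the critical point of Fact~\ref{fact:max} to a continuous profile, which tells us at which point to evaluate each $P_j$. We then follow $\log P_j$ and its first two derivatives at these points. As in Harper's method \cite{Ha}, real zeros allow us to view $P_j$ as the generating function of a sum of independent Bernoulli variables. This controls the third and fourth derivatives by the second. We stop at a suitable position in the word, do the same from the other end, and apply a local limit theorem to Lemma~\ref{lem:poly}(2).

\subsection{The profile of a word}\label{sec:profile}
Put $N=n+1$, $w_0=b$ and $w_n=a$. On $(j,j+1)$ let $\alpha(t)=1$ if $w_j=a$, and $\alpha(t)=0$ if $w_j=b$. Let $t_i=\ell_1+\dots+\ell_i$ and $x_i=X_i/\ell_i$. Define functions $p$, $q=1-p$ and $h$ on $[0,N]$ by setting, on $[t_{i-1},t_i]$,
\[
\begin{aligned}
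q(t)&=(1-p_{i-1})e^{-x_i(t-t_{i-1})},&h(t)&=p(t)/x_i&&(i\text{ odd}),\\
p(t)&=p_{i-1}e^{x_i(t-t_{i-1})},&h(t)&=q(t)/x_i&&(i\text{ even}).
\end{aligned}
\]
Then $p$ increases continuously from $0$ to $1$. By \eqref{eq:crit}, $h$ is continuous with $h(t_i)=h_i$. It is positive on $(0,N)$ and vanishes at both ends. Put $\theta=\log(q/p)$. Away from the points $t_i$,
\begin{equation}\label{eq:ode}
p'=\frac{pq}h,\quad h'=q-\alpha,\quad\theta'=-\frac1h,\quad
\Big(\frac ph\Big)'=\frac{\alpha p}{h^2},\quad\Big(\frac hq\Big)'=\frac{1-\alpha}q .
\end{equation}
In particular, $p/h$ and $h/q$ are nondecreasing.

Let $\Lambda(\theta)=\log(1+e^\theta)$, so that $\Lambda'(\theta)=q$ and $\Lambda''(\theta)=pq$. Set
\[
H=-p\log p-q\log q=\Lambda(\theta)-q\theta,\qquad\Phi(t)=\int_0^t(\log h+H).
\]
The function $h\theta$ tends to $0$ at both ends. From \eqref{eq:ode} we get
\begin{equation}\label{eq:Phi}
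(\Phi+h\theta)'=-1-\log x_i\ \text{ on }(t_{i-1},t_i),\qquad
e^{\Phi(N)}=\prod_i\Big(\frac{\ell_i}{eX_i}\Big)^{\ell_i}.
\end{equation}
The dual word has the same $d$. It has $\tilde p(t)=q(N-t)$ and $\tilde h(t)=h(N-t)$, so that $\tilde\theta(N-t)=-\theta(t)$ and $\Phi(t)+\tilde\Phi(N-t)=\Phi(N)$.

Next we interpret $\Delta$. Let $Z$ be the piecewise linear function with $Z(t_i)=Z_i$, and put $T=Z/h$ and $U=hZ'-h'Z$. At $t_i$ the function $h'$ jumps by $(-1)^i$, so \eqref{eq:Z} says that $U$ is continuous. Also
\[
T'=U/h^2,\qquad U'=pq\,T,\qquad T(0+)=1,\qquad U(0+)=0 .
\]
Hence $T\ge1$ and $U>0$ on $(0,N)$. The ratio $\sigma=U/T$ satisfies
\begin{equation}\label{eq:ric}
\sigma'=pq-\sigma^2/h^2,\qquad(\log T)'=\sigma/h^2 .
\end{equation}
The function $\hat Z(t)=\tilde Z(N-t)$ obeys the same jump conditions as $Z$. So $Z'\hat Z-Z\hat Z'$ is constant, and its value at $N$ is $\Delta$. In terms of $T$ and $\sigma$, this reads
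\begin{equation}\label{eq:wron}
\Delta=T(t)\,\tilde T(N-t)\,\big(\sigma(t)+\tilde\sigma(N-t)\big)\qquad(0<t<N).
\end{equation}

Finally, let
\[
k^*(t)=\min\Big(\int_0^t(1-\alpha),\ \int_t^N\alpha\Big).
\]
The two integrals differ by $t-A$, where $A$ is the number of letters $a$ in $bwa$. Thus $k^*$ is nondecreasing on $[0,A]$ and nonincreasing on $[A,N]$, with maximum $d$. Integrating $h'=q-\alpha$ from either end gives
\begin{equation}\label{eq:hk}
h(t)=\int_0^t(1-\alpha)-\int_0^tp=\int_t^N\alpha-\int_t^Nq ,
\end{equation}
so $h\le k^*\le d$. Let $t_*$ be the point where $p=1/2$, and let $I=\{t>0:p(t)\le2/3\}$.

\begin{lemma}\label{lem:profile}
We have $h(t_*)\ge d/2$ and $\Delta\asymp d$. For $t\in I$ and $0<\tau\le t$,
\[
h(\tau)\le3h(t),\qquad\frac{p(t)}{h(t)}\le\frac2d,\qquad\int_0^t\frac ph\le3p(t),
\]
\[
\sigma(t)\le3p(t)h(t),\qquad\log T(t)\le9p(t).
\]
\end{lemma}

\begin{proof}
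Since $h/q$ is nondecreasing, $\int_0^{t_*}p=\int_0^{1/2}(h/q)\dd p\le h(t_*)$. By \eqref{eq:hk}, $\int_0^{t_*}(1-\alpha)\le2h(t_*)$, and dually $\int_{t_*}^N\alpha\le2h(t_*)$. Hence $k^*\le2h(t_*)$ everywhere, which is the first claim.

On $I$ we have $q\ge1/3$. Monotonicity of $h/q$ gives $h(\tau)\le3h(t)$. It also gives $h\ge2h(t_*)/3\ge d/3$ at the right endpoint of $I$, where $p/h$ is largest. So $p/h\le2/d$ on $I$. The integral bound follows from $p/h\le3p'$. By \eqref{eq:ric},
\[
\sigma(t)\le\int_0^tpq=\int_0^{p(t)}h\dd p\le3p(t)h(t),
\]
and then $\log T(t)\le3\int_0^tp/h\le9p(t)$.

Apply these bounds to $w$ and $\tilde w$ in \eqref{eq:wron}, with $t=t_*$. This gives $\Delta=O(d)$. Conversely, $\Delta\ge U(t_*)\ge\int_0^{1/2}h\dd p\ge d/16$, because $h\ge pd/2$ on $I$.
\end{proof}

\subsection{Words with a small Durfee square}

\begin{lemma}\label{lem:crude}
For every word, $\log[w]=\Phi(N)+O(d)$.
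\end{lemma}

\begin{proof}
Encode a path by the bits $k_{j+1}-k_j+\mathbf 1_{\{w_j=a\}}$, for $1\le j<n$. Exactly $A-1$ of them equal $1$, say those in positions $j_1<j_2<\cdots$. The path $k^*(1),\dots,k^*(n)$ has $j_l=l$ and lies above all the others. In general the numbers $j_l-l$ form a partition, which determines the path and has size $\sum_j(k^*(j)-k_j)$. Since $k_j/k^*(j)\le e^{-(k^*(j)-k_j)/d}$, Lemma~\ref{lem:poly}(1) gives
\[
1\le\frac{[w]}{\prod_{j=1}^nk^*(j)}\le\prod_{i\ge1}(1-e^{-i/d})^{-1}\le e^{\pi^2d/6}.
\]
By unimodality, $\sum_{j=1}^n\log k^*(j)=\int_0^N\log k^*+O(\log2d)$.

To compare this integral with $\Phi(N)$, use $|\mathrm dt|=h\,|\mathrm d\theta|$ and $h\le d$. First,
\[
0\le\int_0^NH\le d\int_{\mathbb R}H\dd\theta=O(d).
\]
Second, $p\le e^{-\theta}$ and $q\le e^\theta$, so \eqref{eq:hk} gives $k^*-h\le de^{-|\theta|}$. Therefore
\[
0\le\int_0^N\log\frac{k^*}h\le\int_{\mathbb R}(k^*-h)\dd\theta\le2d .\qedhere
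\]
\end{proof}

By \eqref{eq:Phi} and Lemmas~\ref{lem:profile} and~\ref{lem:crude}, Theorem~\ref{thm:all} holds for bounded $d$. \emph{For the rest of this section, $d$ exceeds a sufficiently large absolute constant.}

\subsection{The polynomials along the profile}
On the first run $p/h=x_1$, so $p(1)\le x_1\le2/d$. Thus $1\in I$ and
\[
h(1)=(1-e^{-x_1})/x_1=1+O(p(1)).
\]
By Lemma~\ref{lem:profile}, $h\ge1/4$ on $J=I\cap[1,N]$. The logarithmic derivatives of $h$ and $p$ are at most $1/h$ in absolute value. So on a unit subinterval of $J$, each of $h^{\pm1}$ and $p^{\pm1}$ varies by a factor $1+O(1/h)$.

The errors below will be summed by means of
\begin{equation}\label{eq:sum}
\int_J\frac p{h^2}\Big(\frac1h+p+\alpha\Big)=O(1/d).
\end{equation}
To prove this, note that $\int_J\alpha p/h^2\le2/d$ by \eqref{eq:ode}, and that $\int_Jp^2/h^2\le(2/d)\int_Jp/h\le4/d$. Since $p/h\le3p'$, the remaining term is
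\[
\int_J\frac p{h^3}\le3\int_0^1\min\Big(16,\frac4{d^2p^2}\Big)\dd p=O(1/d).
\]

Define
\begin{gather*}
G_j(u)=\log P_j\big(e^{\theta(j)+u}\big)-h(j)\big(\theta(j)+u\big)-\Phi(j),\\
\omega(h)=\log\Gamma(h)-h\log h+h .
\end{gather*}
For $h\ge1/4$, Stirling's series gives
\begin{equation}\label{eq:stir}
\omega=\tfrac12\log\frac{2\pi}h+O(h^{-1}),\quad
\omega'=-\frac1{2h}-\frac1{12h^2}+O(h^{-3}),\quad\omega''=O(h^{-2}).
\end{equation}

\begin{prop}\label{prop:main}
For every integer $c\in J$,
\begin{gather*}
G_c(0)=\omega(h(c))-\tfrac12\log T(c)+O(1/d),\\
G_c'(0)=O(1),\qquad G_c''(0)=\sigma(c)+O(1).
\end{gather*}
\end{prop}

\begin{proof}
Put $\mu_j=G_j'(0)$, $v_j=G_j''(0)$ and $\beta_j=v_j-\sigma(j)$. We study the step from $j$ to $j+1$, for $1\le j<c$, and write $\nabla$ for the increment over this step. Outside integrals and derivatives in $t$, the symbols $G,\mu,v,\beta,h,p$ denote the values at $j$, and $\alpha$ denotes the value on $(j,j+1)$. Set
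\[
\eps=1/h,\qquad\delta=\eps+p+\alpha,\qquad\kappa=\eps v-p/2,\qquad\eta=\theta(j)-\theta(j+1).
\]
Both $\eps$ and $\delta$ are bounded, though they need not be small. On $(j,j+1)$, equation \eqref{eq:ode} shows that $h'=1+O(\delta)$, and that $p'$ and $(pq)'$ both equal $\eps p(1+O(\delta))$. In particular,
\begin{equation}\label{eq:eta}
\nabla(1/h)=-\eps^2(1+O(\delta)),\qquad\eta=\eps-\tfrac12\eps^2(1+O(\delta)).
\end{equation}

\medskip\noindent\emph{Step 1: the recursion.}
The identity $P_{j+1}=(1+z)z^{-\alpha}\cdot zP_j'$, together with $\nabla h+\alpha=\int_j^{j+1}q$, gives
\begin{equation}\label{eq:rec}
G_{j+1}(u)=G(u-\eta)+\log\big(1+\eps G'(u-\eta)\big)+B(u)+S .
\end{equation}
Here $S=\log h(j)-\int_j^{j+1}\log h$ and, with $\vartheta=\theta(j+1)+u$,
\[
B(u)=\int_j^{j+1}\Big(\Lambda(\vartheta)-\Lambda(\theta(t))-\Lambda'(\theta(t))\big(\vartheta-\theta(t)\big)\Big)\dd t .
\]
Between $\theta(j+1)$ and $\theta(j)$ we have $\Lambda''=p(1+O(\delta))$. Also $\theta(t)-\theta(j+1)=\eps(j+1-t)(1+O(\delta))$, and $B''(0)$ is the value of $pq$ at $j+1$. Therefore
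\begin{equation}\label{eq:B}
\begin{gathered}
B(0)=\tfrac16\eps^2p+O(\eps^2p\delta),\qquad B'(0)=-\tfrac12\eps p+O(\eps p\delta),\\
B''(0)=\int_j^{j+1}pq+\tfrac12\eps p+O(\eps p\delta).
\end{gathered}
\end{equation}

We claim that
\begin{equation}\label{eq:S}
S=\nabla\omega(h)+O(\eps^2p\delta).
\end{equation}
If $\alpha=1$, then $\delta\ge1$ and $h(j+\tau)=h-p\tau(1+O(\eps))$ for $0\le\tau\le1$. Both $S$ and $\nabla\omega(h)$ then equal $\eps p/2+O(\eps^2p)$.

If $\alpha=0$, then $h(j+\tau)=h+\tau-g(\tau)\ge h$, where
\[
g(\tau)=\int_j^{j+\tau}p=p\tau+\tfrac12\eps p\tau^2+O(\eps p\delta).
\]
The exact identity $\omega(h+1)-\omega(h)=\log h-\int_0^1\log(h+\tau)\dd\tau$ yields
\[
S-\nabla\omega(h)=\int_0^1\frac{g(\tau)}{h+\tau}\dd\tau+g(1)\,\omega'(h+1)+O(\eps^2p^2).
\]
By \eqref{eq:stir}, $\omega'(h+1)=-\eps/2+5\eps^2/12+O(\eps^3)$. Up to $O(\eps^2p\delta)$, the two main terms are thus $p(\eps/2-\eps^2/6)$ and $p(-\eps/2+\eps^2/6)$. They cancel, proving \eqref{eq:S}.

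\medskip\noindent\emph{Step 2: consequences of the real zeros.}
By Lemma~\ref{lem:poly}(3), $P_j$ is a positive multiple of $\prod_l(z+\rho_l)$ with $0\le\rho_l\le1$. For $z=e^{\theta(j)+u}$, put $\xi_l=\rho_l/(z+\rho_l)\le1/(1+z)$. Then
\begin{align*}
h+G'&=\sum(1-\xi_l),&G'''&=-\sum\xi_l(1-\xi_l)(1-2\xi_l),\\
G''&=\sum\xi_l(1-\xi_l),&G''''&=\sum\xi_l(1-\xi_l)(1-6\xi_l+6\xi_l^2).
\end{align*}
In particular, $0\le v\le p(h+\mu)$ and $|G'''|\le G''$. For $-\eta\le u\le0$ we have $\xi_l\le p(j+1)=O(p)$. Hence, on this interval,
\begin{equation}\label{eq:der}
G''=v(1+O(\eps)),\qquad G'''=-v(1+O(\delta)),\qquad G''''=v(1+O(\delta)).
\end{equation}
We will insert these estimates, for $F=G'$, $G''$ and $G$, into Taylor's formula in the form
\begin{equation}\label{eq:tay}
F(-\eta)+\eps F'(-\eta)=F(0)-\int_{-\eta}^0|u|F''(u)\dd u+(\eps-\eta)F'(-\eta).
\end{equation}

\medskip\noindent\emph{Step 3: the first derivative.}
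We show by induction that $\eps|\mu|\le1/4$. This holds for $j=1$, since $\mu_1=1-h(1)=O(p(1))$. Assume it up to $j$. Then $\eps v\le2p$, so $\kappa=O(p)$, and
\begin{equation}\label{eq:G1}
G'(-\eta)=\mu-\eps v(1+O(\eps)).
\end{equation}
As $\eps p\le2/d$, it follows that $|\eps G'(-\eta)|\le1/2$. Differentiating \eqref{eq:rec} gives
\[
\mu_{j+1}=G'(-\eta)+\frac{\eps G''(-\eta)}{1+\eps G'(-\eta)}+B'(0).
\]
Replacing the denominator by $1$ costs $O(\eps p(|\mu|+p))$. For $F=G'$, the right side of \eqref{eq:tay} is $\mu+\eps^2v(1+O(\delta))$. With \eqref{eq:B} we obtain
\begin{equation}\label{eq:mu}
\nabla\mu=\eps\kappa+O\big(\eps p(\delta+|\mu|)\big).
\end{equation}
Thus $1+|\mu_{j+1}|\le(1+|\mu_j|)(1+C\eps p)$, and likewise at all earlier steps. Lemma~\ref{lem:profile} gives $\sum_{i\le j}p(i)/h(i)=O(p(j+1))$. Hence $|\mu_{j+1}|\le C'p(j+1)$ with $C'$ absolute. So $|\mu_{j+1}|/h(j+1)\le2C'/d\le1/4$, which completes the induction. We have also shown that $\mu_j=O(p(j))$ for all $j\le c$.

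\medskip\noindent\emph{Step 4: the second derivative.}
Differentiating \eqref{eq:rec} twice gives
\[
v_{j+1}=G''(-\eta)+\frac{\eps G'''(-\eta)}{1+\eps G'(-\eta)}-\Big(\frac{\eps G''(-\eta)}{1+\eps G'(-\eta)}\Big)^2+B''(0).
\]
Now $\eps G'(-\eta)=O(\eps p)$. For $F=G''$, the right side of \eqref{eq:tay} is $v-\eps^2v(1+O(\delta))$. Therefore
\[
\nabla v=\int_j^{j+1}pq-\eps^2v^2-\eps\kappa+O(\eps p\delta).
\]
On $(j,j+1)$, Lemma~\ref{lem:profile} and \eqref{eq:ric} give $\sigma(t)/h(t)=O(p)$ and $(\sigma/h)'=O(\eps p)$. Hence
\[
\nabla\sigma=\int_j^{j+1}pq-\eps^2\sigma(j)^2+O(\eps p^2).
\]
Subtracting, we find
\begin{equation}\label{eq:beta}
\nabla\beta=-\eps\kappa+O\big(\eps p(\delta+|\beta|)\big).
\end{equation}
Since $\beta_1=-\sigma(1)=O(p(1))$, the argument of Step 3 gives $\beta_j=O(p(j))$ for all $j\le c$. The two assertions about derivatives are now proved, and the errors in \eqref{eq:mu} and \eqref{eq:beta} are $O(\eps p\delta)$.

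\medskip\noindent\emph{Step 5: the value.}
Write $\equiv$ for equality up to $O(\eps^2p\delta)$. By \eqref{eq:der}, $G''(u)=v+|u|v(1+O(\delta))$ on $[-\eta,0]$. So \eqref{eq:eta} and \eqref{eq:G1} give
\[
\int_{-\eta}^0|u|G''(u)\dd u\equiv\tfrac12\eps^2v-\tfrac16\eps^3v,\qquad
(\eps-\eta)G'(-\eta)\equiv\tfrac12\eps^2(\mu-\eps v).
\]
Also $\log(1+\eps G'(-\eta))\equiv\eps G'(-\eta)$. Combining \eqref{eq:rec}, \eqref{eq:B}, \eqref{eq:S} and \eqref{eq:tay}, we get
\[
G_{j+1}(0)-G_j(0)\equiv\nabla\omega(h)+\eps^2\big(\tfrac12\mu-\tfrac12v-\tfrac13\kappa\big).
\]
On $(j,j+1)$ we have $\sigma(t)=v+O(p)$, so \eqref{eq:ric} gives $(\sigma/h^2)'\equiv\eps^2p-2\eps^3v=-2\eps^2\kappa$. Hence
\[
\nabla\frac\sigma{h^2}\equiv-2\eps^2\kappa,\qquad\nabla\log T\equiv\eps^2(v-\beta-\kappa).
\]
From \eqref{eq:eta}, \eqref{eq:mu} and \eqref{eq:beta},
\[
\nabla\frac{\mu-\beta}h\equiv\eps^2(2\kappa-\mu+\beta).
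\]
Now consider
\[
R_j=G_j(0)-\omega(h(j))+\tfrac12\log T(j)+\frac{\mu_j-\beta_j}{2h(j)}+\frac{\sigma(j)}{12h(j)^2}.
\]
In $\nabla R$ the terms in $v$, $\mu$ and $\beta$ cancel. The coefficient of $\eps^2\kappa$ is $-\frac13-\frac12+1-\frac16=0$. So $\nabla R\equiv0$, and \eqref{eq:sum} gives $R_c=R_1+O(1/d)$.

The last two terms of $R_j$ are $O(p(j)/h(j))=O(1/d)$. By \eqref{eq:Phi},
\[
G_1(0)=\theta(1)+1+\log x_1=1+\log\frac{x_1}{e^{x_1}-1}=1+O(1/d).
\]
Moreover $\omega(h(1))=1+O(1/d)$ and $\log T(1)=O(1/d)$. Thus $R_1=O(1/d)$, and the proposition follows.
\end{proof}

\subsection{Deriving Theorem~\ref{thm:all} from Proposition~\ref{prop:main}}
We need a standard local limit estimate. We include the proof to make its uniformity clear.

\begin{lemma}\label{lem:llt}
Let $Y$ be an integer plus a finite sum of independent Bernoulli variables. If $|\mathbb EY|\le C$ and $V=\operatorname{Var}Y\ge1$, then
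\[
\mathbb P(Y=0)=(2\pi V)^{-1/2}\big(1+O_C(1/V)\big).
\]
\end{lemma}

\begin{proof}
The characteristic function satisfies $|\varphi(u)|\le e^{-V(1-\cos u)}\le e^{-Vu^2/5}$ on $[-\pi,\pi]$. For $|u|\le1$, the fourth derivative of $\log(1-\xi+\xi e^{iu})$ is $O(\xi(1-\xi))$. So in this range
\[
\log\varphi(u)=iu\,\mathbb EY-Vu^2/2-i\kappa_3u^3/6+O(Vu^4),
\]
where $\kappa_3$ is real and $|\kappa_3|\le V$. Treating modulus and argument separately gives
\[
\operatorname{Re}\varphi(u)-e^{-Vu^2/2}=O_C\big((u^2+Vu^4+V^2u^6)e^{-Vu^2/5}\big).
\]
This error integrates to $O_C(V^{-3/2})$, and Fourier inversion completes the proof.
\end{proof}

Let $c=\lfloor t_*\rfloor$. Since $h(t_*)\ge d/2$ and $|h'|\le1$, we have $h\asymp d$ and $p=1/2+O(1/d)$ on $[t_*-1,t_*+1]$. So Proposition~\ref{prop:main} applies to $w$ at $c$ and to $\tilde w$ at $N-c$. Write $T,\sigma$ for the values at $c$, and $\tilde T,\tilde\sigma$ for the values at $N-c$.

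The Laurent polynomial $L(z)=zP_c'(z)\tilde P_{N-c}(1/z)$ has constant term $[w]$, and
\begin{equation}\label{eq:L}
\log L\big(e^{\theta(c)+u}\big)=\Phi(N)+G_c(u)+\tilde G_{N-c}(-u)+\log\big(h(c)+G_c'(u)\big).
\end{equation}
At $u=0$, Proposition~\ref{prop:main} and \eqref{eq:stir} give
\[
L(e^{\theta(c)})=2\pi\,(T\tilde T)^{-1/2}\,e^{\Phi(N)+O(1/d)} .
\]

By Lemma~\ref{lem:poly}(3), $L(e^{\theta(c)}z)/L(e^{\theta(c)})$ is the probability generating function of an integer plus a sum of independent Bernoulli variables. Call this variable $Y$. Its mean and variance are the first two derivatives of \eqref{eq:L} at $u=0$. The last term of \eqref{eq:L} contributes $O(1)$ to each, because $|G_c'''(0)|\le G_c''(0)=O(d)$. Thus
\[
\mathbb EY=O(1),\qquad\operatorname{Var}Y=\sigma+\tilde\sigma+O(1).
\]
By \eqref{eq:wron} and Lemma~\ref{lem:profile}, $\sigma+\tilde\sigma\asymp d$. Lemma~\ref{lem:llt} now yields
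\[
[w]=L(e^{\theta(c)})\,\mathbb P(Y=0)=\sqrt{\frac{2\pi}{T\tilde T(\sigma+\tilde\sigma)}}\;e^{\Phi(N)+O(1/d)} .
\]
In view of \eqref{eq:Phi} and \eqref{eq:wron}, this is Theorem~\ref{thm:all}.

\section{Proof of Theorem~\ref{thm:two}}

By Lemma~\ref{lem:poly}(1) and Fact~\ref{fact:D}, we may assume that $r\le s$, and define $c_k$ on $(0,1)$ by $c_k(t)=c_k(1/t)$. We may also assume that $s$ is large, as this excludes only finitely many pairs.

Let $P_r=\sB^{r-1}z$, a polynomial of degree $r$. Lemma~\ref{lem:poly}(1) gives $[b^{r-1}a^{s-1}]=(\sA^sP_r)(0)$. The substitution $z=e^\zeta-1$ turns $\sA$ into $\mathrm d/\mathrm d\zeta$. Cauchy's formula on the circle $\zeta=ye^{iu}$ therefore gives
\begin{equation}\label{eq:cauchy}
[b^{r-1}a^{s-1}]=\frac{(r-1)!\,s!}{x^ry^s}\cdot\frac1{2\pi}\int_{-\pi}^\pi\phi(u)\dd u,\qquad
\phi(u)=\frac{x^rP_r(e^\zeta-1)}{(r-1)!}\,e^{-isu}.
\end{equation}

\subsection{Near the saddle point}
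The substitution $z=1/(e^X-1)$ turns $\sB$ into $-\mathrm d/\mathrm dX$. The function $1/(e^X-1)-1/X$ is analytic for $|X|<2\pi$. Cauchy's estimate on circles of radius $5$ gives, for all $r\ge1$,
\begin{equation}\label{eq:pole}
P_r\big(1/(e^X-1)\big)=(r-1)!\,\big(X^{-r}+O(5^{-r})\big)\qquad(0<|X|\le1).
\end{equation}

The two substitutions are related by $X=X(\zeta)=-\log(1-e^{-\zeta})$, and $X(y)=x$. On the half-plane $\operatorname{Re}\zeta\ge\frac34\log2$ we have $|e^{-\zeta}|<0.6$. The series for the logarithm then shows that $|X|<1$ and $|Xe^\zeta-1|\le3/4$. So $X=e^{-\zeta+\psi(\zeta)}$ there, with $\psi$ analytic and bounded.

Since $y\ge\log2$, the point $ye^{iu}$ lies in this half-plane for all complex $u$ with $|u|\le1/5$. On that disc, define
\[
\chi(u)=\frac{ry}s(e^{iu}-1)-\frac rs\big(\psi(ye^{iu})-\psi(y)\big)-iu .
\]
This function depends on $r,s$ only through $s/r$. It is analytic, and by Fact~\ref{fact:D} it is bounded by an absolute constant. Also $(x/5)^r\le e^{-ry}\le2^{-s}$. Hence \eqref{eq:pole} gives
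\begin{equation}\label{eq:near}
\phi(u)=e^{s\chi(u)}+O(2^{-s})\qquad(u\text{ real},\ |u|\le1/5).
\end{equation}
Using $X'=-(e^X-1)$ and \eqref{eq:xy}, we find that $\chi(0)=\chi'(0)=0$ and
\[
\gamma:=-\chi''(0)=1+s/r-ye^x=D/r\in[1-\log2,\,1].
\]

\subsection{The rest of the circle}
Let $\zeta=ye^{iu}$ with $u$ real, and put $\tau=\sin^2(u/2)$. Since $|\sinh(\zeta/2)|\le\sinh(y/2)$, we have $|e^\zeta-1|\le(e^y-1)e^{-\tau y}$. By convexity in $\tau$,
\[
\log\big(1+(e^y-1)e^{-\tau y}\big)\le(1-\tau)y+\tau\log(2-e^{-y})\le y-\tfrac25\tau y .
\]
For the last inequality, note that $y^{-1}\log(2-e^{-y})$ is decreasing, by concavity, and is less than $3/5$ at $y=\log2$. It follows that, for $0\le\rho\le1$,
\[
\frac{|e^\zeta-1+\rho|}{e^y-1+\rho}\le\frac{|e^\zeta-1|+1}{e^y}\le e^{-2\tau y/5}.
\]
Multiply this over the $r$ zeros $-\rho$ of $P_r$. Since $ry\ge s\log2$ and $\phi(0)=O(1)$, we obtain
\begin{equation}\label{eq:far}
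\phi(u)=O\big(e^{-su^2/40}\big)\qquad(|u|\le\pi).
\end{equation}

\subsection{The expansion}
By \eqref{eq:far}, the range $|u|>s^{-2/5}$ contributes $O_K(s^{-K-1})$ to the integral in \eqref{eq:cauchy}. In the remaining range, use \eqref{eq:near} and set $u=t/\sqrt s$. The function $s\chi(t/\sqrt s)+\gamma t^2/2$ is $O(|t|^3/\sqrt s)$, and so is bounded there. Expand its exponential in powers of $s^{-1/2}$ through order $2K-1$. The remainder is at most $s^{-K}$ times a polynomial in $|t|$ that depends only on $K$.

The coefficients of odd powers of $s^{-1/2}$ are odd in $t$. Integration against $e^{-\gamma t^2/2}$ therefore gives
\[
\frac1{2\pi}\int_{-\pi}^\pi\phi(u)\dd u=\frac1{\sqrt{2\pi s\gamma}}\Big(1+\sum_{k=1}^{K-1}\frac{\hat c_k}{s^k}+O_K(s^{-K})\Big).
\]
Each $\hat c_k$ is a universal polynomial in $1/\gamma$ and the Taylor coefficients of $\chi$. By Cauchy's estimates, it is a bounded function of $s/r$. Substituting into \eqref{eq:cauchy}, with $\gamma=D/r$ and $c_k=(1+r/s)^k\hat c_k$, proves Theorem~\ref{thm:two}.

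\section*{Appendix: Proofs of Facts~\ref{fact:max} and~\ref{fact:D}}

For Fact~\ref{fact:max}, let $\nu=\min(p_1,1-p_{2m-1})\le1/2$. Every $X_i$ is at most $\log(1/\nu)$, and one of $X_1,X_{2m}$ equals $-\log(1-\nu)\le2\nu$. So $\prod X_i^{\ell_i}\to0$ as $\nu\to0$. Where $\nu$ is bounded below, the product extends continuously to the closed simplex, and it vanishes if two of the $p_i$ coincide. Hence it attains its maximum at an interior point.

Every critical point satisfies \eqref{eq:crit}. By the construction at the start of Section~\ref{sec:profile}, it gives a solution of \eqref{eq:ode}. For two such solutions, with the second marked by bars,
\[
\big((h-\bar h)(\theta-\bar\theta)\big)'=(q-\bar q)(\theta-\bar\theta)+\frac{(h-\bar h)^2}{h\bar h}.
\]
Both terms on the right are nonnegative, because $q$ is a strictly increasing function of $\theta$. The product $(h-\bar h)(\theta-\bar\theta)$ is continuous and tends to $0$ at both ends of $[0,N]$. So both terms vanish identically. Thus $\theta=\bar\theta$, and the two critical points agree.

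For Fact~\ref{fact:D}, the symmetry of $D$ follows from $rye^x=sxe^y$. On the curve $e^{-x}+e^{-y}=1$ we have $(e^x-1)(e^y-1)=1$ and $\mathrm dx/\mathrm dy=-(e^x-1)$. The second equation in \eqref{eq:xy} becomes
\[
s/r=y(e^x-1)/x .
\]
Its logarithmic derivative with respect to $\log y$ is $1-ye^x+s/r=D/r$.

By \cite[Fact 1]{ALN}, $y(e^x-1)/x$ is a strictly decreasing bijection of $(0,\infty)$ as a function of $x$. It equals $1$ at $x=\log2$. So $r\le s$ implies $x\le\log2\le y$, and then $ry/s=x/(e^x-1)\in[\log2,1]$. Finally,
\[
0\le1-\frac Dr=y\sum_{k\ge1}\frac{k\,x^k}{(k+1)!}\le y(e^x-1)=\frac y{e^y-1}\le\log2 .
\]

\end{document}
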